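\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cu}{\square}
\newcommand{\ep}{\varepsilon}
\newcommand{\sD}{\mathsf D}
\newcommand{\sN}{\mathsf N}
\newcommand{\bt}{\mathbf t}
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}
\newcommand{\step}[1]{\smallskip\emph{Step #1.}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title[A short proof of the anomalous scaling limit]{A short proof of the anomalous scaling limit in a log-correlated potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

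\begin{document}

\begin{abstract}
Armstrong, Bou-Rabee and Kuusi recently proved that diffusion in a weak log-correlated potential on $\R^d$, $d\ge2$, has a non-Brownian scaling limit, reversible for a multiplicative chaos measure. We give a short, self-contained proof. Its main step is a linear contraction estimate: the finest field in the potential changes macroscopic energies only by a deterministic factor, up to an exponentially small error. The rescaled resolvents are therefore a Cauchy sequence, and no subsequential limit forms need to be constructed or compared. The same estimate shows that the effective diffusivity is asymptotic to a pure power of the scale in every dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Diffusion in a log-correlated potential}
Consider the solution in $\R^d$, $d\ge2$, of
\begin{equation}\label{e.sde}
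dX_t=\sum_{k\ge0}\nabla g_k(X_t)\,dt+\sqrt2\,dW_t ,
\end{equation}
where $W$ is a Brownian motion and the $g_k$ are independent random fields, with $g_k$ varying on the length scale $3^k$. Each field slows the particle by about the same factor. The motion is therefore subdiffusive, and the disorder remains visible at all scales. Bouchaud, Comtet, Georges and Le Doussal \cite{BCGLD} predicted a dynamical exponent that varies with the strength of the disorder, and Biskup \cite[Problem~16.13]{Biskup} asked for a scaling limit in the plane. Armstrong, Bou-Rabee and Kuusi \cite{ABK} proved that the limit exists at weak disorder in every dimension $d\ge2$.

The longest part of their proof leads from uniform bounds to convergence. Here we replace it by an estimate on the difference between two consecutive rescalings. This difference is exponentially small, and the rate makes most of the remaining analysis elementary.

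\subsection{The model}
Let $\cu_m:=(-\frac12 3^m,\frac12 3^m)^d$ for $m\in\Z$. Under $\P$, let $(g_k)_{k\in\Z}$ be independent fields, with $g_k$ distributed as $g_0(3^{-k}\cdot)$. Our hypotheses are those of \cite{ABK}, with \textbf{disorder strength} $\delta\in(0,\frac12]$.
\begin{enumerate}[label=(\textbf{g\arabic*})]
\item\label{g1} $g_0$ is stationary and centered, and its restrictions to two sets at Euclidean distance at least $\sqrt d$ are independent.
\item $g_0\in C^{1,1}_{\rm loc}$ almost surely, and $\E\exp\bigl(\delta^{-2}(\sum_{i=0}^2\|\nabla^ig_0\|_{L^\infty(\cu_0)})^2\bigr)\le2$.
\item Signed permutations of the coordinates, and the map $g_0\mapsto-g_0$, preserve the law of $g_0$.
\item\label{g4} $\tau^2:=\log\E e^{g_0(0)}>0$.
\end{enumerate}
The phrase \textbf{at weak disorder} means that $\delta$ is below a threshold depending only on $d$ and on the parameters fixed in the statement. As in \cite{ABK}, the \textbf{effective diffusivity} of $a_N:=\exp\sum_{k=0}^N(g_k-\tau^2)$ is
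\[
\bar a_N:=\lim_{m\to\infty}\E\Bigl[\min_{u\in x_1+H^1_0(\cu_m)}\fint_{\cu_m}a_N|\nabla u|^2\Bigr].
\]
All the rescalings of $X$ can be realized in one environment. Set
\[
H:=\sum_{j\ge1}(g_j-g_j(0)),\qquad
\varrho_N:=\exp\Bigl(H+\sum_{j=0}^N(g_{-j}-\tau^2)\Bigr),\qquad
A_N:=\frac{\varrho_N}{\bar a_N},\qquad \mu_N:=\varrho_N\,dx .
\]
Let $\mathbf P^N_x$ be the quenched law of the diffusion with generator $\varrho_N^{-1}\nabla\cdot A_N\nabla$, started at $x$. Its drift is stationary and locally Lipschitz, with Gaussian tails on unit cubes, so it grows sublinearly and there is no explosion. The average $\E[\mathbf P^N_x]$ is the annealed law of $(3^{-N}X_{3^{2N}t/\bar a_N})_{t\ge0}$ with $X_0=3^Nx$.

\subsection{The scaling limit}
We write $Z$ for the coordinate process on $C([0,\infty),\R^d)$ and $\sigma_r$ for its exit time from $Z_0+r\cu_0$. The following is \cite[Theorem~A]{ABK}, including the almost sure quenched form given in \cite[Theorem~7.1]{ABK}.

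\begin{theoremA}[Scaling limit]\label{t.A}
Assume \ref{g1}--\ref{g4}. There is $\delta_0(d)>0$ with the following property. If $\delta\le\delta_0$, there are laws $(\mathbf P_x)_{x\in\R^d}$ on $C([0,\infty),\R^d)$, measurable with respect to the fields, which almost surely depend continuously on $x$ and define a conservative Feller, hence strong Markov, process. They satisfy the following.
\begin{enumerate}[label=(\roman*)]
\item \underline{Convergence}: Almost surely, $\mathbf P^N_x\to\mathbf P_x$ weakly, uniformly for $x$ in compact sets. In particular, the annealed law of $(3^{-N}X_{3^{2N}t/\bar a_N})_{t\ge0}$ with $X_0=3^Nx$ converges to $\E[\mathbf P_x]$.
\item \underline{Reversible measure}: Almost surely, $\mu_N$ converges vaguely to a locally finite measure $\mu$, which is reversible and invariant for $Z$. This measure has full support, charges no hyperplane, and is singular with respect to Lebesgue measure. The measure $e^{-H}\mu$ is stationary, is not deterministic, and has mean $dx$.
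\item \underline{Anomalous scaling}: There are $C<\infty$ and $\eta>0$, depending only on $d$ and the law of $g_0$, such that $\E[\mathbf E_x\sigma_r]\le Cr^{2+\eta}$ for all $x\in\R^d$ and $r\in(0,1]$. For each $x$, almost surely, $\mathbf P_x$ is carried by the paths satisfying
\[
\limsup_{t\downarrow0}t^{-\gamma}|Z_t-Z_0|=\infty\qquad\text{for all }\gamma>1/(2+\eta),
\]
and is singular with respect to every mixture of Brownian laws. If $d=2$, one may take $\eta=\tau^2/\log3$. Almost surely, the mean exit time from each bounded set is bounded in the starting point.
\item \underline{Non-Gaussian marginals}: Almost surely, for all $x\in\R^d$ and $t>0$, the measure $\mathbf P_x[Z_t\in\cdot\,]$ has a density with respect to $\mu$ and is not Gaussian.
\end{enumerate}
\end{theoremA}

The exponent in (iii) comes from the next theorem.

\begin{theoremA}[Power law for the effective diffusivity]\label{t.B}
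At weak disorder there are $\alpha(d)>0$ and $\eta,a_*\in(0,\infty)$, depending only on $d$ and the law of $g_0$, such that
\[
\bar a_N=\bigl(a_*+O(3^{-\alpha N})\bigr)3^{-\eta N}.
\]
If $d=2$, then $\eta=\tau^2/\log3$.
\end{theoremA}

For $d\ge3$ this sharpens the power-law bounds of \cite{ABK}. For $d=2$ that paper has an exact formula for $\bar a_N$. It also contains quantitative homogenization and Liouville theorems, and an expansion of the exponent in $\tau$. We neither use nor reprove these.

\subsection{Overview of the proof}
There are four steps.
\begin{enumerate}
\item \textbf{Uniform bounds (Sections~\ref{s.cg}--\ref{s.ind}).} On $\cu_N$, the Dirichlet and Neumann energies of $a_N/\bar a_N$ stay close to those of the Laplacian. We need no rate in $\delta$, so one induction suffices and harmonic approximation follows by compactness.
\item \textbf{Energy decay (Section~\ref{s.reg}).} A harmonic function puts little energy in a small cube. The bound depends only on the environment outside that cube.
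\item \textbf{Contraction (Section~\ref{s.con}).} Switch on the finest field gradually, replacing $g_0$ by $tg_0$. The derivative of a minimal energy is $\int g_0\,a|\nabla u|^2$. We show that, $n$ scales higher, $g_0$ can be replaced in this integral by a deterministic constant, with relative error $3^{-\alpha n}$. Locally $u$ is close to a $d$-parameter family of functions, so the integral reduces to a sum of weakly dependent $d\times d$ matrices. Their fluctuations average out. Their mean is scalar by symmetry, and the constant removes it. Every error is proportional to the quantity being estimated, which gives a contraction.
\item \textbf{Summation (Sections~\ref{s.eff}--\ref{s.lim}).} The constant is the logarithmic derivative of the effective diffusivity, so the normalization by $\bar a_N$ cancels it. Consecutive resolvents are thus exponentially close. The pointwise ellipticity ratio is only $3^{\ep N}$, with $\ep$ much smaller than $\alpha$, so we can afford any estimate that is polynomial in this ratio. The Trotter--Kato theorem then produces the limiting process.
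\end{enumerate}

\subsection{Comparison with previous work}
For the planar lattice model, Biskup, Ding and Goswami \cite{BDG} found exit-time exponents, and Ding and Wang \cite{DW} proved tightness at weak disorder. To our knowledge, \cite{ABK} is the only earlier proof of Theorem~\ref{t.A}. It obtains compactness of the energies from the Efron--Stein inequality and constructs subsequential Dirichlet forms. It then identifies them, and upgrades the convergence to an almost sure one, by adapting arguments for Liouville quantum gravity metrics \cite{GM,DG,Devlin}. Our proof has none of these steps. It also needs no boundary regularity, Moser iteration or separate tightness argument.

Several ingredients are borrowed, although we prove them here. The coarse-grained matrices and the multiscale Poincar\'e and Caccioppoli inequalities come from \cite{AS,AKM,AK}; see also \cite{AADKM}. Section~\ref{s.ind} is a shortened, less quantitative form of the induction in \cite[Section~4]{ABK}. From \cite{ABK} we also take the use of annuli to decouple scales, the use of planar duality \cite{Dykhne}, and the route from a Sobolev inequality to parts (iii) and (iv). The compactness method is that of Avellaneda and Lin \cite{AL}.

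The new ingredient is Proposition~\ref{p.con}, together with its use in Sections~\ref{s.eff} and~\ref{s.conv}. Contraction up to one running constant is the pattern of the renormalization arguments in \cite{BK,SZ}. There the disorder itself contracts, whereas here only the response to a perturbation does. The reduction of energies to local matrices is close in spirit to \cite{AKM,DGO}, and our norm measures almost-minimality, as in \cite{Anz}. Nonconcentration of energy plays a comparable role in homogenization on fractals \cite{CJQ}.

\subsection{Notation}
Constants $C$ depend only on $d$ and the moment order unless we say otherwise. We write $\|\cdot\|_p$ for the norm of $L^p(\P)$, $|\cdot|$ for the operator norm of a matrix, and $(f)_U:=\fint_Uf$. A function $u\in H^1(U)$ is \textbf{$a$-harmonic} if $\nabla\cdot a\nabla u=0$. The energy is $\Gamma(u;U):=\int_Ua|\nabla u|^2$, for the coefficient under discussion.

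A \textbf{triadic cube} is a cube $z+\cu_m$ with $z\in3^m\Z^d$. A cube $Q$ has side $s(Q)$, and $Q^*$ is the concentric cube of side $3s(Q)$. A \textbf{cell} is a cube $Q^*$ with $Q$ triadic. Every triadic cube is a cell, and the $3^{dj}$ congruent subcubes of a cell are triadic for $j\ge1$.

Set $\xi_k(z):=\|g_k\|_{L^\infty(z+\cu_k)}+\sqrt d\,3^k\|\nabla g_k\|_{L^\infty(z+\cu_k)}$ and $\xi_k:=\xi_k(0)$. These variables are independent in $k$ and have a common law. For fixed $\lambda,p$ and $i\le k$,
\begin{equation}\label{e.xi}
\|e^{\lambda\xi_k}-1\|_p\le C_{\lambda,p}\,\delta,\qquad \osc_{\cu_i}g_k\le3^{i-k}\xi_k .
\end{equation}
If $p\ge2$ and $(Y_z)_{z\in\Z^d}$ are centered, with range of dependence bounded in terms of $d$, then
\begin{equation}\label{e.MZ}
\Bigl\|\sum_zY_z\Bigr\|_p\le C\Bigl(\sum_z\|Y_z\|_p^2\Bigr)^{1/2}.
\end{equation}
This is the Marcinkiewicz--Zygmund inequality, applied to $C$ independent subfamilies. We also use $\|\max_{i\le n}|Y_i|\|_p\le n^{1/p}\max_i\|Y_i\|_p$ without comment.

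\section{Coarse-graining estimates}\label{s.cg}

This section is deterministic, and $a$ is a positive continuous function. We introduce a distance from $a$ to the constant coefficient $1$ and describe $a$-harmonic functions when this distance is small.

\subsection{Coarse-grained matrices}
For a cube $Q$ and $e\in\R^d$, let $v_{Q,e}$ be $a$-harmonic in $Q$ with boundary values $e\cdot x$. Let $w_{Q,e}$ maximize $\fint_Q(2e\cdot\nabla u-a|\nabla u|^2)$ over $H^1(Q)$, and set $y_{Q,e}:=w_{Q,e}-v_{Q,e}$. Define symmetric matrices by
\[
e\cdot\sD(Q)e:=\fint_Qa|\nabla v_{Q,e}|^2,\qquad e\cdot\sN(Q)e:=\fint_Qa|\nabla w_{Q,e}|^2 .
\]
If $u$ is $a$-harmonic in $Q$, then
\begin{equation}\label{e.var}
\fint_Qa\nabla v_{Q,e}\cdot\nabla u=e\cdot(a\nabla u)_Q,\qquad
\fint_Qa\nabla w_{Q,e}\cdot\nabla u=e\cdot(\nabla u)_Q ,
\end{equation}
and the second identity holds for all $u\in H^1(Q)$. Since $(\nabla v_{Q,e})_Q=(a\nabla w_{Q,e})_Q=e$, the function $y=y_{Q,e}$ satisfies
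\begin{equation}\label{e.y}
(\nabla y)_Q=(\sN-I)e,\qquad(a\nabla y)_Q=(I-\sD)e,\qquad\fint_Qa|\nabla y|^2=e\cdot(\sD+\sN-2I)e .
\end{equation}
Let $Q$ be partitioned into cubes $P$, and let $u$ stand for $v$, $w$ or $y$, with $e$ fixed. Expanding the squares and using \eqref{e.var} in the cross terms gives
\begin{equation}\label{e.add}
\sum_P\Gamma(u_P-u_Q;P)=\sum_P\Gamma(u_P;P)-\Gamma(u_Q;Q).
\end{equation}
In particular $\sD(Q)$ and $\sN(Q)$ are at most their volume averages over the partition. The same \textbf{subadditivity} holds for
\[
\theta(Q;a):=\max\{|\sD(Q)|,|\sN(Q)|\}-1 .
\]
Since $\sD+\sN\ge2I$, both $|\sD-I|$ and $|\sN-I|$ are at most $\theta$. By \eqref{e.var} and Cauchy--Schwarz, an $a$-harmonic $u$ satisfies
\begin{equation}\label{e.avg}
|(\nabla u)_Q|^2\vee|(a\nabla u)_Q|^2\le(1+\theta)\fint_Qa|\nabla u|^2,\qquad
|(\nabla u-a\nabla u)_Q|^2\le2\theta\fint_Qa|\nabla u|^2 .
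\end{equation}
The bound on $(\nabla u)_Q$ holds for all $u\in H^1(Q)$. For a cell $V$, set
\[
\Theta(V;a):=\sup\bigl\{(s(P)/s(V))^{1/4}\,\theta(P;a):P\subseteq V\text{ is a cell}\bigr\}.
\]
We write $\Theta_k(\cu_m;a)$ when the supremum is restricted to cells disjoint from $\cu_{m-k}$. The variational problems for $v$ and $w$ give
\begin{equation}\label{e.sens}
1+\theta(Q;e^Ga)\le e^{\|G\|_{L^\infty(Q)}}(1+\theta(Q;a)),
\end{equation}
and the same inequality follows for $\Theta$ and $\Theta_k$.

\subsection{Poincar\'e and Caccioppoli inequalities}
Given a cube $V$, let $\Pi_j$ be the operator of averaging on its $3^{dj}$ congruent subcubes, and let $\Pi_{-1}:=0$. In the next two lemmas, $\|\cdot\|$ is the norm of $L^2(V)$.

\begin{lemma}\label{l.cacc}
Let $V=\cu_0$. Every $u\in H^1(V)$ satisfies, for $k\ge0$,
\begin{equation}\label{e.poinc}
\|u-\Pi_ku\|\le C\sum_{j\ge k}3^{-j}\|\Pi_j\nabla u\| .
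\end{equation}
If $u$ is $a$-harmonic, then
\begin{equation}\label{e.cacc}
\Gamma(u;\cu_{-1})\le C\sum_{j\ge0}3^{-j/2}\bigl(\|\Pi_j\nabla u\|^2+\|\Pi_j(a\nabla u)\|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Assume $(u)_V=0$. For $\psi,F\in L^2(V;\R^d)$ we have
\begin{equation}\label{e.pair}
\int_V\psi\cdot F=\sum_{j\ge0}\int_V(\Pi_j-\Pi_{j-1})\psi\cdot\Pi_jF .
\end{equation}
Solve $-\Delta\phi=u$ with Neumann conditions. Cosine series give $\|\nabla\phi\|_{H^1}\le C\|u\|$, and hence $\|(\Pi_j-\Pi_{j-1})\nabla\phi\|\le C3^{-j}\|u\|$. Since $\|u\|^2=\int\nabla\phi\cdot\nabla u$, the identity \eqref{e.pair} proves \eqref{e.poinc} for $k=0$. For general $k$, apply this case in each subcube and use Minkowski's inequality.

Let $S:=\sum_j3^{-j/2}(\|\Pi_j\nabla u\|+\|\Pi_j(a\nabla u)\|)$, and let $\zeta$ be a Lipschitz vector field. Comparing $u\zeta$ with $\Pi_{j-1}u\,\Pi_{j-1}\zeta$ and using \eqref{e.poinc}, we get
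\begin{equation}\label{e.prod}
\|(\Pi_j-\Pi_{j-1})(u\zeta)\|\le C_\zeta3^{-j/2}S .
\end{equation}
Take $0\le\varphi\in C_c^\infty(V)$ equal to one on $\cu_{-1}$. By \eqref{e.pair} and \eqref{e.prod},
\[
\int\varphi a|\nabla u|^2=-\int u\nabla\varphi\cdot a\nabla u\le CS^2 .
\]
Cauchy--Schwarz now gives \eqref{e.cacc}.
\end{proof}

\subsection{Harmonic approximation}

\begin{lemma}[Compactness]\label{l.comp}
Let $V$ be a cell with $\Theta(V;a^{(n)})\to0$. Let $u_n$ be $a^{(n)}$-harmonic in $V$, with mean zero, energy at most one and flux $F_n:=a^{(n)}\nabla u_n$. Along a subsequence, $u_n$ converges in $L^2(V)$ to a harmonic function $\bar u$ with $\|\nabla\bar u\|\le1$, and $\Pi_jF_n\to\Pi_j\nabla\bar u$ for every $j$. Moreover, $F_n\to\nabla\bar u$ and $u_nF_n\to\bar u\nabla\bar u$ as distributions. Consequently $a^{(n)}|\nabla u_n|^2=\nabla\cdot(u_nF_n)$ converges vaguely in $V$ to $|\nabla\bar u|^2$.
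\end{lemma}

\begin{proof}
Rescale so that $s(V)=1$. By \eqref{e.avg}, $\|\Pi_j\nabla u_n\|+\|\Pi_jF_n\|\le C3^{j/8}$. For fixed $j$, the same estimate gives $\limsup_n\|\Pi_j\nabla u_n\|\le1$ and $\Pi_j(\nabla u_n-F_n)\to0$. Along a subsequence, the limits of $\Pi_j\nabla u_n$ form an $L^2$-bounded martingale in $j$. Hence $\Pi_j\nabla u_n$ and $\Pi_jF_n$ both tend to $\Pi_jF$, for some $F$ with $\|F\|\le1$. By \eqref{e.poinc} we may also assume that $u_n\to\bar u$ in $L^2(V)$.

Dominated convergence in \eqref{e.pair} shows that $\nabla u_n$ and $F_n$ tend to $F$ as distributions. Thus $F=\nabla\bar u$ and $\Delta\bar u=0$. By \eqref{e.prod}, dominated convergence also applies to the pairing of $u_n\zeta$ with $F_n$.
\end{proof}

The first consequence is a decay of energy which requires information on $a$ only in an annulus.

\begin{lemma}\label{l.ann}
There are integers $q,k\ge1$ and $\ep_0\in(0,1)$, depending only on $d$, such that, if $\Theta_k(\cu_m;a)\le\ep_0$ and $u$ is $a$-harmonic in $\cu_m$, then
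\[
\Gamma(u;\cu_{m-q})\le3^{-(d-1/2)q}\,\Gamma(u;\cu_m).
\]
\end{lemma}

\begin{proof}
Take $m=0$. For the Laplacian the estimate holds with the factor $C3^{-dq}$, and we fix $q$ with $C3^{-dq}<3^{-(d-1/2)q}$. If the lemma fails, there are counterexamples $u_n$ of energy one with $\Theta_n(\cu_0;a^{(n)})\to0$.

The cells whose closures avoid the origin cover the connected open set $O:=\cu_0\setminus\{0\}$, and Lemma~\ref{l.comp} applies in each of them. After subtracting constants and passing to a diagonal subsequence, $u_n\to\bar u$ in $L^2_{\rm loc}(O)$ and $u_nF_n\to\bar u\nabla\bar u$ as distributions in $O$. The limit is harmonic in $O$, and vague convergence gives $\int_O|\nabla\bar u|^2\le1$. Since $d\ge2$, an isolated singularity of finite energy is removable. Thus, if $0\le\varphi\in C_c^\infty(\cu_0)$ equals one on $\cu_{-q}$,
\[
3^{-(d-1/2)q}\le\Gamma(u_n;\cu_{-q})\le-\int u_nF_n\cdot\nabla\varphi\longrightarrow\int\varphi|\nabla\bar u|^2 .
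\]
The infimum of the right side over $\varphi$ is at most $C3^{-dq}$, a contradiction.
\end{proof}

The second consequence is a two-scale expansion in energy. Let $\ell=3^h$ with $h\ge1$. Divide $U:=\cu_{2h}$ into triadic \textbf{blocks} $B$ of side $\ell$, and divide these into unit cubes $Q$.

\begin{lemma}\label{l.two}
For each $\ell$ there is $\ep_\ell>0$ with the following property. If $\Theta(U^*;a)\le\ep_\ell$ and $u$ is $a$-harmonic in $U^*$ with $\Gamma(u;U^*)\le1$, then there are vectors $e_B$ such that
\[
\sum_B|B||e_B|^2\le C,\qquad\sum_B\sum_{Q\subseteq B}\Gamma(u-v_{Q^*,e_B};Q^*)\le C\ell^{-2}.
\]
The constant $C$ does not depend on $\ell$.
\end{lemma}

\begin{proof}
Fix $\ell$ and take a sequence of counterexamples with $\Theta(U^*;a^{(n)})\to0$. Let $\bar u$ be given by Lemma~\ref{l.comp}, and let $e_B$ be its gradient at the center of $B$. On $2U$ we have $|\nabla\bar u|+\ell^2|\nabla^2\bar u|\le C|U|^{-1/2}$, which gives the first bound. By \eqref{e.var} and Lemma~\ref{l.comp}, for $Q\subseteq B$,
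\[
\Gamma(u_n-v_{Q^*,e_B};Q^*)=\Gamma(u_n;Q^*)-2e_B\cdot\int_{Q^*}F_n+|Q^*|\,e_B\cdot\sD(Q^*)e_B
\longrightarrow\int_{Q^*}|\nabla\bar u-e_B|^2 .
\]
The limit is at most $C\ell^{-2}|U|^{-1}$. Hence the second bound holds for large $n$, a contradiction.
\end{proof}

\section{Induction up the scales}\label{s.ind}

We now show that $\Theta$ is small at every scale. Later we will switch fields on and off, so we fix a deterministic sequence $\bt=(t_k)_{k\ge0}$ in $[0,1]$, put $t_k:=0$ for $k<0$, and work with
\[
b_n:=\exp\sum_{k\le n}t_kg_k .
\]
All estimates will be uniform in $\bt$.

Let $a$ be a deterministic multiple of $b_n$. By symmetry, $\E\sD(\cu_m)$ and $\E\sN(\cu_m)$ are scalar, and by subadditivity they are nonincreasing in $m$. Let $\bar a:=\lim_m\E\sD(\cu_m)$. Since $\fint_Q a\nabla v_{Q,e}\cdot\nabla w_{Q,e}=|e|^2$, Cauchy--Schwarz gives $\E\sD(Q)\,\E\sN(Q)\ge1$. Therefore, for every $m$,
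\begin{equation}\label{e.abar}
\E\sD(\cu_m)\ge\bar a,\qquad\E\sN(\cu_m)\ge\bar a^{-1},\qquad\bar a\vee\bar a^{-1}\le1+\E\theta(\cu_m;a).
\end{equation}
We normalize by setting $\hat b_n:=b_n/\bar b_n$.

\begin{proposition}[Uniform coarse-graining estimate]\label{p.ind}
Let $p\ge1$ and $\ep>0$. At weak disorder, for all integers $m\ge n$,
\[
\|\Theta(\cu_m;\hat b_n)\|_p\le\ep\qquad\text{and}\qquad|\log(\bar b_{n+1}/\bar b_n)|\le\ep .
\]
\end{proposition}

\begin{proof}
We may assume that $p\ge16d$ and that $\ep$ is small. The bound
\begin{equation}\label{e.hyp}
\|\theta(\cu_k;\hat b_k)\|_p\le\ep
\end{equation}
is trivial for $k<0$. Assume it for all $k\le n$. Step~1 deduces the proposition at $n$, with $C\ep$ in place of $\ep$. Steps~2 and~3 prove \eqref{e.hyp} for $k=n+2h$, with a fixed $h=h(d,p)$, which closes the induction.

\step1 We control all smaller and larger cubes. For $k\le n$, apply \eqref{e.abar} and \eqref{e.sens} to $b_{k+1}/\bar b_k$ on $\cu_k$. At weak disorder this gives $|\log(\bar b_{k+1}/\bar b_k)|\le2\ep$. Hence, for $j\ge0$,
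\[
1+\theta(\cu_{n-j};\hat b_n)\le\bigl(1+\theta(\cu_{n-j};\hat b_{n-j})\bigr)\prod_{n-j<i\le n}e^{\xi_i+2\ep}.
\]
The factors are independent, and each is within $C\ep$ of one in $L^p$. Expanding the product, we find
\begin{equation}\label{e.below}
\|\theta(\cu_{n-j};\hat b_n)\|_p\le(1+C\ep)^{j+1}-1\le C\ep3^{j/8}.
\end{equation}
For $m\ge n$, subadditivity gives $\|\theta(\cu_m;\hat b_n)\|_p\le\ep$. The cube $\cu_m$ contains at most $C3^{dj}$ cells of side $3^{m-j}$, so
\[
\|\Theta(\cu_m;\hat b_n)\|_p\le C\ep\sum_{j\ge0}3^{-j/4+dj/p+j/8}\le C\ep .
\]

\step2 We improve the expectation. Put $a:=\hat b_n$ and rescale so that $n=0$. Write $y_Q:=y_{Q,e_1}$ and
\[
J_m:=\E\fint_{\cu_m}a|\nabla y_{\cu_m}|^2=\E\sD(\cu_m)+\E\sN(\cu_m)-2 ,
\]
which is nonincreasing in $m$. Let $Q:=\cu_m$ with $m\ge1$, and let $P$ be a triadic subcube of side $3^{m-j}$. Split $y_Q=y_P+(y_Q-y_P)$. On the event $\{\Theta(Q;a)\le1\}$, \eqref{e.y} and \eqref{e.avg} give
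\[
|(\nabla y_Q)_P|^2+|(a\nabla y_Q)_P|^2\le C\theta(P;a)^2+C3^{j/4}\fint_Pa|\nabla(y_Q-y_P)|^2 .
\]
By \eqref{e.below} and \eqref{e.add}, the average over $P$ of the right side has expectation at most $C3^{j/4}(\ep^2+J_{m-j}-J_m)$. Insert this in \eqref{e.cacc} to bound the energy of $y_Q$ in $\cu_{m-1}$ on that event. Replacing $y_Q$ by $y_{\cu_{m-1}}$ costs a factor of two and an error $C(J_{m-1}-J_m)$, by \eqref{e.add}. The complementary event contributes at most $2\E[\theta(\cu_{m-1};a)\Theta(Q;a)]\le C\ep^2$ to $J_{m-1}$. Thus
\[
J_m\le J_{m-1}\le C\ep^2+C\sum_{j\ge1}3^{-j/4}(J_{m-j}-J_m).
\]
The differences telescope: $\sum_{m=1}^h(J_{m-j}-J_m)\le jJ_{1-j}\le Cj\ep3^{j/8}$. Averaging over $m=1,\dots,h$, we obtain $J_h\le C\ep^2+C\ep/h$.

\step3 We average and then add the missing fields. By \eqref{e.abar}, both $\E\sD(\cu_h)$ and $\E\sN(\cu_h)$ lie in $[1,1+J_h]$. Divide $\cu_{2h}$ into cubes of side $3^h$. Subadditivity and \eqref{e.MZ} give
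\[
\|\theta(\cu_{2h};a)\|_p\le J_h+C3^{-dh/2}\ep\le\ep/10 ,
\]
once $h$ is large and $\ep$ is small. The next $2h$ fields are independent of $a$. In the original coordinates, \eqref{e.sens} and \eqref{e.xi} therefore give $\|\theta(\cu_{n+2h};b_{n+2h}/\bar b_n)\|_p\le\ep/5$ at weak disorder. By \eqref{e.abar}, the numbers $\bar b_{n+2h}$ and $\bar b_n$ differ by a factor of at most $1+\ep/5$. Hence $\|\theta(\cu_{n+2h};\hat b_{n+2h})\|_p\le(1+\ep/5)^2-1\le\ep$.
\end{proof}

\section{Large-scale energy decay}\label{s.reg}

We iterate Lemma~\ref{l.ann} for the coefficient $b:=\exp\sum_kt_k(g_k-g_k(0))$. This is the only multiscale regularity estimate that the proof needs.

\begin{proposition}[Energy decay]\label{p.reg}
Let $p\ge2$. At weak disorder, for all integers $j\le m$ there is a random variable $\Phi_{j,m}$ such that every $b$-harmonic $u$ in $\cu_m$ satisfies
\[
\Gamma(u;\cu_j)\le\Phi_{j,m}\,\Gamma(u;\cu_m),\qquad\text{and}\qquad\|\Phi_{j,m}\|_p\le C3^{-(d-1)(m-j)} .
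\]
If $t_i=0$ for all $i>j$, then $\Phi_{j,m}$ is independent of the restrictions to $\cu_j$ of the fields $g_i$, $i\le j$.
\end{proposition}

\begin{proof}
Take $q,k,\ep_0$ from Lemma~\ref{l.ann} and set $k':=k+q+d$. Among the integers $i\in[j+k',m]$, let $n_1$ and $n_2$ count those for which, respectively,
\[
\Theta_k(\cu_i;\hat b_i)>\ep_0/4\qquad\text{and}\qquad\sum_{r>i}3^{i-r}t_r\xi_r>\ep_0/4 .
\]
If neither inequality holds, then, by \eqref{e.xi} and \eqref{e.sens}, Lemma~\ref{l.ann} applies in $\cu_i$ to a constant multiple of $b$. Descend through $i=m,m-q,\dots$, using the lemma when possible and monotonicity of the energy otherwise. This proves the energy bound with
\[
\Phi_{j,m}:=3^{-(d-1/2)(m-j-k'-qn_1-qn_2)} .
\]

The first event at scale $i$ involves only the fields $g_r$, $r\le i$, in $\cu_i\setminus\cu_{i-k}$. By \ref{g1}, these events are independent when $i$ ranges over a residue class modulo $k'$. By Proposition~\ref{p.ind}, their probabilities tend to zero uniformly with $\delta$. For any fixed $\lambda$, H\"older's inequality over the residue classes thus gives $\E e^{\lambda n_1}\le2^{m-j+1}$ at weak disorder. Next, $n_2\le C\sum_{r>j}3^{-(r-m)_+}\xi_r$. Independence, Jensen's inequality and \eqref{e.xi} give
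\[
\E e^{\lambda n_2}\le(\E e^{C\lambda\xi_0})^{m-j+1}\le2^{m-j+1}.
\]
With $\lambda:=2pqd\log3$ we get $\|3^{qd(n_1+n_2)}\|_p\le C3^{(m-j)/2}$, which proves the moment bound.

If $t_i=0$ for $i>j$, then $n_2=0$, and $n_1$ depends only on the fields $g_r$, $r\le j$, outside $\cu_{j+d}$. The last assertion follows from \ref{g1}.
\end{proof}

\section{Contraction of the linear response}\label{s.con}

This section contains the main estimate: when integrated against an energy density on a large cube, the field $g_0$ acts as a constant. It is not enough to prove this for harmonic functions, because adding a field changes which functions are harmonic. We therefore use a norm which measures the distance to harmonic gradients at every scale.

\subsection{The response of a cube}
For a cube $V$, let
\[
\mathcal H_a(V):=\{a^{1/2}\nabla u:u\text{ is $a$-harmonic in }V\},
\]
a closed subspace of $L^2(V;\R^d)$. Fix $\ell=3^h$, to be chosen in terms of $d$. For a triadic cube $Q$ and $Y\in L^2(Q^*;\R^d)$, set
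\[
[Y]_Q^2:=\sum_{P^*\subseteq Q^*}\frac{s(Q)}{s(P)}\dist_{L^2(P^*)}\bigl(Y,\mathcal H_a(P^*)\bigr)^2,\qquad
\tn Y_Q^2:=\|Y\|_{L^2(Q^*)}^2+\ell^2[Y]_Q^2 .
\]
The sum runs over triadic cubes $P$ of all sizes, including $Q$ itself. The seminorm $[\,\cdot\,]_Q$ vanishes on $\mathcal H_a(Q^*)$. The \textbf{response} of $Q$ to a continuous function $f$ is
\[
K(Q;a,f):=\sup\Bigl\{\Bigl|\int_Qf|Y|^2\Bigr|:\tn Y_Q\le1\Bigr\}.
\]
It is a seminorm in $f$, bounded by $\|f\|_{L^\infty(Q)}$. It is unchanged by triadic rescaling and by multiplying $a$ by a constant. Since $\tn\cdot_Q$ comes from an inner product, polarization gives
\begin{equation}\label{e.polar}
\Bigl|\int_Qf\,Y\cdot Y'\Bigr|\le K(Q;a,f)\,\tn Y_Q\tn{Y'}_Q .
\end{equation}
If a triadic cube $U$ is divided into congruent triadic cubes $Q$, the cubes $Q^*$ lie in $U^*$ and overlap at most $3^d$ times. Hence
\begin{equation}\label{e.restr}
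\sum_Q\|Y\|^2_{L^2(Q^*)}\le3^d\|Y\|^2_{L^2(U^*)},\qquad\sum_Q[Y]_Q^2\le3^d\,\frac{s(Q)}{s(U)}\,[Y]_U^2 ,
\end{equation}
and in particular $K(U;a,f)\le3^d\max_QK(Q;a,f)$.

The purpose of the norm is that a smooth change of coefficient affects the response only through a factor.

\begin{lemma}\label{l.mult}
With $C$ independent of $\ell$,
\[
K(Q;e^Ga,f)\le\bigl(1+C\ell\,s(Q)\|\nabla G\|_{L^\infty(Q^*)}\bigr)^2K(Q;a,f).
\]
\end{lemma}

\begin{proof}
Let $V$ be a cube and $\omega:=\osc_VG$. We claim that, in $L^2(V)$,
\begin{equation}\label{e.angle}
\dist(Y,\mathcal H_a(V))\le\dist(Y,\mathcal H_{e^Ga}(V))+C\omega\|Y\|_{L^2(V)} .
\end{equation}
This is trivial if $\omega\ge1$. Otherwise, subtract a constant so that $|G|\le\omega$ on $V$. Let $Y'=(e^Ga)^{1/2}\nabla u$ be the projection of $Y$ onto $\mathcal H_{e^Ga}(V)$, and let $\tilde u\in u+H^1_0(V)$ be $a$-harmonic. Then
\[
\int_Va|\nabla(u-\tilde u)|^2=\int_V(1-e^G)\,a\nabla u\cdot\nabla(u-\tilde u).
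\]
So $a^{1/2}\nabla(u-\tilde u)$ has norm at most $C\omega\|Y'\|_{L^2(V)}$, and the same is true of $Y'-a^{1/2}\nabla u$. This proves \eqref{e.angle}. Apply it on each $P^*$ and use Minkowski's inequality, together with
\[
\sum_{P^*\subseteq Q^*}s(Q)s(P)\|Y\|^2_{L^2(P^*)}\le Cs(Q)^2\|Y\|^2_{L^2(Q^*)} .
\]
We find that the norm of $Y$ for $a$ is at most $1+C\ell s(Q)\|\nabla G\|_{L^\infty(Q^*)}$ times its norm for $e^Ga$.
\end{proof}

The lemma also shows that $K$ is continuous in $(\log a,f)\in C^1\times C^0$. The responses below are therefore measurable functions of the fields in $Q^*$.

\subsection{The contraction step}
Let $v$ be $b_n$-harmonic in $\cu_{n+1}=\cu_n^*$ with boundary values $x_1$, and define
\begin{equation}\label{e.cn}
c_n(\bt):=\frac{\E\int_{\cu_n}g_0\,b_n|\nabla v|^2}{\E\int_{\cu_n}b_n|\nabla v|^2}.
\end{equation}
This number depends only on $t_0,\dots,t_n$.

\begin{proposition}[The finest field acts as a constant]\label{p.con}
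There are $\ell(d)$ and $\alpha(d)\in(0,\frac12]$ such that, at weak disorder, the limit $c(\bt):=\lim_nc_n(\bt)$ exists, $|c(\bt)|\le C$, and, for all $n\ge0$,
\[
|c_n(\bt)-c(\bt)|+\E K\bigl(\cu_n;b_n,g_0-c(\bt)\bigr)\le C3^{-\alpha n}.
\]
\end{proposition}

\begin{proof}
Let $p:=40d$, $K_n(c):=K(\cu_n;b_n,g_0-c)$ and $\kappa_n:=\|K_n(c_n)\|_p$. We show that $\kappa_{n+2h}\le\kappa_n/2$. Until $\ell$ is fixed in Step~5, constants do not depend on it. In Steps~1--4 we put $a:=\hat b_n$ and rescale space by $3^{-n}$, so that $a$ and $g_0$ have joint range of dependence at most $\sqrt d$.

\step1 We show that $c_n$ is nearly optimal. By \eqref{e.add}, \eqref{e.abar} and Proposition~\ref{p.ind},
\[
\E\Gamma(v_{\cu_0,e_1}-v_{\cu_1,e_1};\cu_0)\le3^d\bigl(\E\sD(\cu_0)-1\bigr)
\]
is small, whereas $\E\Gamma(v_{\cu_0,e_1};\cu_0)\ge1$. Hence $\E\Gamma(v_{\cu_1,e_1};\cu_0)\ge\frac12$. Testing the response with $a^{1/2}\nabla v_{\cu_1,e_1}$, we get, for every $c\in\R$,
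\begin{equation}\label{e.opt}
|c_n-c|\le C\,\E\bigl[K_n(c)|\sD(\cu_1)|\bigr]\le C\|K_n(c)\|_p,\qquad\text{and so}\qquad\kappa_n\le C\|K_n(c)\|_p .
\end{equation}

\step2 We reduce to harmonic functions. Let $f:=g_0-c_n$. Divide $U:=\cu_{2h}$ into blocks $B$ and unit cubes $Q$, as in Lemma~\ref{l.two}. Write $K_Q:=K(Q;a,f)$ and $K_{\max}:=\max_QK_Q$. There are $\ell^{2d}$ unit cubes, so
\[
\|K_Q\|_p=\kappa_n,\qquad\|K_{\max}\|_p\le\ell^{1/20}\kappa_n .
\]
Let $\tn Y_U\le1$, and let $Y^0=a^{1/2}\nabla u$ be the projection of $Y$ onto $\mathcal H_a(U^*)$. Then $\Gamma(u;U^*)\le1$ and $\|Y-Y^0\|_{L^2(U^*)}\le[Y]_U\le\ell^{-1}$. Since $s(U)=\ell^2$, \eqref{e.restr} gives
\[
\sum_Q\tn{Y-Y^0}_Q^2\le C\ell^{-2},\qquad\sum_Q\tn{Y+Y^0}_Q^2\le C .
\]
By \eqref{e.polar} and Cauchy--Schwarz,
\begin{equation}\label{e.red}
K(U;a,f)\le K_{\rm har}+C\ell^{-1}K_{\max},\qquad K_{\rm har}:=\sup_u\Bigl|\int_Uf\,a|\nabla u|^2\Bigr| ,
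\end{equation}
where $u$ ranges over the $a$-harmonic functions in $U^*$ with $\Gamma(u;U^*)\le1$.

\step3 We bound $K_{\rm har}$ on a likely event. Define symmetric matrices by
\[
e\cdot M_Qe:=\int_Qf\,a|\nabla v_{Q^*,e}|^2,\qquad M_B:=|B|^{-1}\sum_{Q\subseteq B}M_Q .
\]
The mean of $M_Q$ is scalar by symmetry, and it vanishes by \eqref{e.cn}. Since $|M_Q|\le3^dK_Q|\sD(Q^*)|$, we have $\|M_Q\|_{p/2}\le C\kappa_n$. Thus \eqref{e.MZ} gives $\|M_B\|_{p/2}\le C\ell^{-d/2}\kappa_n\le C\ell^{-1}\kappa_n$. Let $\mathcal G$ be the event that $\Theta(U^*;a)\le\ep_\ell$ and $|M_B|\le\ell^{-1/2}\kappa_n$ for all $\ell^d$ blocks. By Markov's inequality,
\[
\P[\mathcal G^c]\le\P[\Theta(U^*;a)>\ep_\ell]+C\ell^{d-p/4}.
\]
By Proposition~\ref{p.ind}, the first term is at most the second if $\delta$ is small in terms of $\ell$. In that case
\begin{equation}\label{e.bad}
\P[\mathcal G^c]^{1/(2p)}\le C\ell^{1/80-1/8}.
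\end{equation}

On $\mathcal G$, use Lemma~\ref{l.two} to replace $u$ by $v_{Q^*,e_B}$ in each $Q\subseteq B$. Both functions are $a$-harmonic in $Q^*$, so the norms in \eqref{e.polar} reduce to energy norms, and the total error is at most $C\ell^{-1}K_{\max}$. What remains is $\sum_B|B|\,e_B\cdot M_Be_B$. Therefore
\begin{equation}\label{e.good}
K_{\rm har}\mathbf 1_{\mathcal G}\le C\ell^{-1}K_{\max}+C\ell^{-1/2}\kappa_n .
\end{equation}

\step4 We bound $K_{\rm har}$ on $\mathcal G^c$. This event may be correlated with large values of $K_Q$, and we cannot afford a higher moment of $K_Q$. We use two facts instead: a single cube carries little energy, and two distant cubes rarely both have a large response.

Apply Proposition~\ref{p.reg}, with $\bt$ set to zero after the index $n$, between $Q^*$ and the concentric cube of side $\ell^2$, which lies in $U^*$. It gives $\Gamma(u;Q^*)\le\Phi_Q$ for all $u$ in \eqref{e.red}, where $\|\Phi_Q\|_p\le C\ell^{-2}$ and $\Phi_Q$ is independent of $K_Q$. Hence
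\[
\bigl\|\max_Q\Phi_QK_Q\bigr\|_p\le C\ell^{1/20-2}\kappa_n .
\]
Call $Q$ and $P$ distant if $\dist(Q^*,P^*)\ge\sqrt d$, and let $K'$ be the maximum of $K_Q\wedge K_P$ over distant pairs of unit cubes in $U$. By independence,
\[
\E[(K')^{2p}]\le\sum_{Q,P\text{ distant}}\E[K_Q^p]\,\E[K_P^p]\le\ell^{4d}\kappa_n^{2p},\qquad\text{that is,}\qquad\|K'\|_{2p}\le\ell^{1/20}\kappa_n .
\]
All but $C$ of the cubes are distant from a cube attaining $K_{\max}$, and these satisfy $K_Q\le K'$. Since $\sum_Q\Gamma(u;Q^*)\le3^d$,
\[
K_{\rm har}\le\sup_u\sum_QK_Q\,\Gamma(u;Q^*)\le C\max_Q\Phi_QK_Q+3^dK' .
\]
H\"older's inequality and \eqref{e.bad} yield $\|K_{\rm har}\mathbf 1_{\mathcal G^c}\|_p\le C\ell^{-1/16}\kappa_n$. With \eqref{e.red} and \eqref{e.good}, we conclude that
\[
\|K(U;a,f)\|_p\le C\ell^{-1/16}\kappa_n .
\]

\step5 We add the next fields and iterate. Apply Lemma~\ref{l.mult} with $G:=\sum_{n<k\le n+2h}t_kg_k$. The factor in that lemma is independent of $(a,f)$, and its $L^p$ norm is at most two if $\delta$ is small in terms of $\ell$. By \eqref{e.opt} at the index $n+2h$,
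\[
\kappa_{n+2h}\le C\|K_{n+2h}(c_n)\|_p\le C\ell^{-1/16}\kappa_n .
\]
Fix $\ell$ with $C\ell^{-1/16}\le\frac12$, and then fix the disorder threshold. For $n<2h$, \eqref{e.opt} with $c=0$ bounds $\kappa_n+|c_n|$ by a constant. Hence $\kappa_n\le C3^{-\alpha n}$ for some $\alpha(d)\in(0,\frac12]$. Finally, \eqref{e.opt}, \eqref{e.restr} and Lemma~\ref{l.mult} give $|c_{n+1}-c_n|\le C\|K_{n+1}(c_n)\|_p\le C\kappa_n$. Summing these increments and using $K_n(c)\le K_n(c_n)+|c-c_n|$ completes the proof.
\end{proof}

\section{Effective diffusivities}\label{s.eff}

We identify the constant of Proposition~\ref{p.con} and deduce Theorem~\ref{t.B}. For $t\in[0,1]$, let $\bt^{N,t}:=(t,1,\dots,1,0,0,\dots)$, with $N$ ones. Write $\bar b_{N,t}$ for the corresponding value of $\bar b_N$, and $c_{N,t}:=c(\bt^{N,t})$. By scaling,
\begin{equation}\label{e.ends}
\bar b_{N,1}=e^{(N+1)\tau^2}\bar a_N,\qquad\bar b_{N,0}=\bar b_{N-1,1}\quad(N\ge1).
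\end{equation}

\begin{lemma}\label{l.der}
At weak disorder, $\partial_t\log\bar b_{N,t}=c_{N,t}$.
\end{lemma}

\begin{proof}
Here constants may depend on $N$. For the coefficient $b:=b_N$, let $v_n:=v_{\cu_n,e_1}$ and $D_n(t):=\E\sD(\cu_n)$. Since $v_n$ is a minimizer, $D_n'=\E\fint_{\cu_n}g_0b|\nabla v_n|^2$. By \eqref{e.add},
\[
\E\fint_{\cu_n}b|\nabla v_{n+1}-\nabla v_n|^2\le3^d(D_n-D_{n+1}).
\]
It follows that $\tilde D_n:=\E\fint_{\cu_n}b|\nabla v_{n+1}|^2$ converges boundedly to $\bar b_{N,t}$. The affine competitor gives $\fint_{\cu_n}b|\nabla v_{n+1}+\nabla v_n|^2\le C(b)_{\cu_{n+1}}$, and the Gaussian tails give $\|\sup_{\cu_n}|g_0|\|_4\le C\sqrt n$. For $n>N$, \eqref{e.cn} and H\"older's inequality then imply
\[
|D_n'-c_n\tilde D_n|^2\le Cn(D_n-D_{n+1}).
\]
Since $\sum_n\int_0^1(D_n-D_{n+1})\,dt<\infty$, the integral in $t$ of the right side tends to zero along a subsequence. Therefore $\bar b_{N,t}-\bar b_{N,0}=\int_0^tc_{N,s}\bar b_{N,s}\,ds$. The function $s\mapsto c_{N,s}$ is continuous, as a uniform limit of continuous functions, and the lemma follows.
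\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.B}]
\emph{Step 1.} We show that the ratios converge. Let $\bt^t:=(t,1,1,\dots)$. Since $c_N(\bt^{N,t})=c_N(\bt^t)$, Proposition~\ref{p.con} gives $|c_{N,t}-c(\bt^t)|\le C3^{-\alpha N}$. By \eqref{e.ends} and Lemma~\ref{l.der},
\[
\log\frac{\bar a_N}{\bar a_{N-1}}=-\eta\log3+O(3^{-\alpha N}),\qquad\text{where}\quad\eta\log3:=\tau^2-\int_0^1c(\bt^t)\,dt .
\]
Summing over $N$ proves the asymptotic formula. To see that $\eta>0$, it now suffices to show that $\bar a_N\to0$.

\step2 We prove this decay. After rescaling, $a_{N+1}$ has the law of $ab$, where $b:=e^{g_0-\tau^2}$ and $a$ is independent of $g_0$, with mean one and effective coefficient $\bar a_N$. Let $v:=v_{\cu_m,e_1}$ for the coefficient $a$. Let $\chi\in C_c^\infty(\cu_m)$ equal one outside a boundary layer of unit width, with $|\chi|+|\nabla\chi|\le C$. For $s\in\R$, independence gives
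\[
\E\fint_{\cu_m}ab\,|\nabla(v+s\chi\partial_1g_0)|^2\le\E\sD(\cu_m;a)+2s\fint_{\cu_m}\E[a\nabla v]\cdot\E[b\nabla(\chi\partial_1g_0)]+Cs^2 .
\]
Since $\E[b\,\partial_1g_0]$ is constant in space, $\E[b\nabla\partial_1g_0]=-\E[b\,\partial_1g_0\nabla g_0]$ almost everywhere. Also $\fint_{\cu_m}\E[a\nabla v]=\E\sD(\cu_m;a)e_1$. The boundary layer is negligible as $m\to\infty$, by Cauchy--Schwarz. We obtain
\[
\bar a_{N+1}\le\bar a_N-2s\nu\bar a_N+Cs^2,\qquad\nu:=\E[b(\partial_1g_0)^2].
\]
If $\nu=0$, then $g_0(0)=g_0(de_1)$ is independent of itself, contrary to \ref{g4}. So $\nu>0$, and the best choice of $s$ gives $\bar a_{N+1}\le\bar a_N-\nu^2\bar a_N^2/C$. Hence $\bar a_N\to0$.

\step3 Let $d=2$. The flux $a\nabla w_{Q,e}$ is the rotated gradient of a $(1/a)$-harmonic function with affine boundary values and the same energy. Thus $\sN(Q;a)$ and $\sD(Q;1/a)$ have the same trace. The coefficient $b_N=\exp\sum_{k=0}^Ng_k$ has the same law as its reciprocal, so $\E\sN(\cu_N;b_N)=\E\sD(\cu_N;b_N)$. By \eqref{e.abar} and Proposition~\ref{p.ind}, $\bar b_{N,1}^2\in[\frac12,2]$. Now \eqref{e.ends} gives $\eta\log3=\tau^2$.
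\end{proof}

\section{Convergence of the process}\label{s.conv}

We now prove Theorem~\ref{t.A}(i) by comparing the resolvents at indices $N-1$ and $N$. The coefficients are joined by the path
\[
A_{N,t}:=\bar b_{N,t}^{-1}\exp\Bigl(H+\sum_{j=0}^{N-1}g_{-j}+tg_{-N}\Bigr),\qquad t\in[0,1].
\]
By \eqref{e.ends} and Lemma~\ref{l.der},
\begin{equation}\label{e.path}
A_{N,0}=A_{N-1},\qquad A_{N,1}=A_N,\qquad\partial_tA_{N,t}=(g_{-N}-c_{N,t})A_{N,t}.
\end{equation}
The fields $g_{k-N}(3^{-N}\cdot)$ have the joint law of the $g_k$, so the preceding sections apply after dilation by $3^N$.

\subsection{Pointwise bounds and the reversible measure}
Let $\Lambda_{N,m}$ be the supremum of $\varrho_M^{\pm1}$, $A_{M,t}^{\pm1}$ and $|g_{-N}|$ over $\cu_m$, $M\le N$ and $t\in[0,1]$. For any $p$ and $\ep>0$, at weak disorder,
\begin{equation}\label{e.crude}
\|\Lambda_{N,m}\|_p\le C3^{\ep(N+m)}\qquad\text{for all }N,m\ge0 .
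\end{equation}
Indeed, on a triadic cube $z+\cu_{-N}\subseteq\cu_m$,
\[
|H|+\sum_{j=0}^N|g_{-j}|\le\sum_{j=-N}^m(\xi_j(z)+\xi_j)+\sum_{j>m}3^{m-j}\xi_j .
\]
By \eqref{e.xi} and independence, the exponential of the right side has $L^p$ norm at most $(1+C\delta)^{N+m+2}$. The maximum over $z$ costs $3^{d(N+m)/p}$, and we may increase $p$ before choosing $\delta$. The normalizing constants are controlled by $\tau^2\le C\delta$ and Proposition~\ref{p.ind}.

From now on $p:=40d$.

\begin{lemma}\label{l.mass}
At weak disorder, $\mu_N$ converges vaguely, almost surely, to a locally finite measure $\mu$ which charges no hyperplane. For each $m\ge0$, the supremum $\mathcal M_m$ of $s(P)^{1/2-d}\mu_N(P)$ over all $N$ and all triadic $P\subseteq\cu_m$ belongs to $L^p(\P)$.
\end{lemma}

\begin{proof}
Let $s(P)=3^{-k}$ and $N>k\ge0$. Condition on all fields except $g_{-N}$. The integrals of $\varrho_N-\varrho_{N-1}$ over the subcubes of $P$ of side $3^{-N}$ are then centered and finitely dependent. By \eqref{e.MZ}, Minkowski's inequality and \eqref{e.crude}, and since $d\ge2$,
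\begin{equation}\label{e.incr}
\|(\varrho_N-\varrho_{N-1})_P\|_p\le C3^{-(N-k)}3^{(N+m)/8}.
\end{equation}
Hence $\mu_N(P)$ converges almost surely for every triadic $P$, which gives vague convergence. Using \eqref{e.crude} for $N\le k$, we also get $\|\sup_N(\varrho_N)_P\|_p\le C3^{(k+m)/8}$. Taking the maximum over $P$ and summing over $k$ with the weight $3^{-k/2}$ shows that $\mathcal M_m\in L^p$. Thus, locally, a ball of radius $r$ has $\mu$-mass $O(r^{d-1/2})$. A bounded part of a hyperplane is covered by $O(r^{1-d})$ such balls, so it is $\mu$-null.
\end{proof}

\subsection{Convergence of the resolvents}
For bounded continuous $f$, let
\[
U^N_\lambda f(x):=\mathbf E^N_x\int_0^\infty\lambda e^{-\lambda s}f(Z_s)\,ds .
\]
This function is the bounded limit of solutions of Dirichlet problems on increasing cubes. It is therefore a weak solution of $\lambda\varrho_N(u-f)=\nabla\cdot A_N\nabla u$ in $\R^d$.

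\begin{proposition}[Consecutive resolvents]\label{p.res}
There is $\beta(d)\in(0,\frac1{10}]$ such that, at weak disorder, the following holds almost surely for all large $N$. Put $m:=\lceil\beta N\rceil$ and $R:=3^m$. Let $\lambda\in[1,R]$ and $x\in\cu_{m-2}$, and let $f$ be continuous with $|f|\le1$.
\begin{enumerate}[label=(\alph*)]
\item If $f$ is $1$-Lipschitz, then $|U^N_\lambda f(x)-U^{N-1}_\lambda f(x)|\le R^{-1}$.
\item If $f$ vanishes within distance $R^{1/4}\lambda^{-1/2}$ of $x$, then $|U^M_\lambda f(x)|\le R^{-1}$ for all $M\le N$.
\end{enumerate}
\end{proposition}

\begin{proof}
We write $R^C$ for a power whose exponent depends only on $d$, and not on $\beta$. For large $N$ such powers absorb all constants. Step~1 collects the random bounds, and the remaining steps are deterministic.

\step1 Set $\Lambda:=R^{1/8}$. Almost surely, the following hold for all large $N$.
\begin{enumerate}[label=(E\arabic*)]
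\item $\Lambda_{N,m+1}\le\Lambda$.
\item If $M\le N$, $0\le j\le k$, $z\in3^{-k}\Z^d\cap\cu_m$, and $u$ is $A_M$-harmonic in $z+\cu_{-j}$, then
\[
\Gamma(u;z+\cu_{-k})\le R\,3^{k/2}3^{-(d-1)(k-j)}\,\Gamma(u;z+\cu_{-j}).
\]
\item $\int_0^1\sum_QK(Q;A_{N,t},g_{-N}-c_{N,t})\,dt\le R^d3^{-\alpha N/2}$, where $Q$ runs over the unit triadic cubes in $\cu_m$.
\item $|(\varrho_N-\varrho_{N-1})_P|\le3^{-N/4}$ for all triadic $P\subseteq\cu_m$ of side $3^{-\lfloor N/2\rfloor}$.
\end{enumerate}
In each case Markov's inequality and a union bound give a summable failure probability. For (E1), use \eqref{e.crude} with $\ep:=\beta/20$. For (E2), Proposition~\ref{p.reg} bounds this probability by
\[
C(N+1)R^{d-p}\sum_{k\ge0}(k+1)3^{(d-p/2)k}.
\]
In (E3), each summand has mean at most $C3^{-\alpha N}$, by Proposition~\ref{p.con} and Lemma~\ref{l.mult} with $G=H$. Here we use that $\nabla H$ is stationary and independent of the other fields. For (E4), \eqref{e.incr} shows that the maximum over $P$ has $L^p$ norm at most $C3^{-N/3}$.

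\step2 We prove a H\"older bound. Let $A$ be one of the coefficients in (E1). Suppose that $|\nabla\cdot A\nabla u|\le R^C$ in a cube $V\subseteq\cu_{m+1}$, and let $\tilde u\in u+H^1_0(V)$ be $A$-harmonic. The usual Poincar\'e inequality gives
\begin{equation}\label{e.repl}
\Gamma(u-\tilde u;V)\le R^Cs(V)^{d+2}.
\end{equation}
This applies to $u:=U^M_\lambda f$, for $M\le N$. The usual Caccioppoli inequality gives $\Gamma(u;z+\cu_0)\le R^C$ for $z\in\cu_m$. Take $z\in3^{-k}\Z^d\cap\cu_m$, let $\tilde u_j$ be the harmonic replacement of $u$ in $z+\cu_{-j}$, and write
\[
u=\tilde u_0+\sum_{j=1}^k(\tilde u_j-\tilde u_{j-1})+(u-\tilde u_k)\qquad\text{in }z+\cu_{-k}.
\]
By (E2) and \eqref{e.repl},
\[
\Gamma(u;z+\cu_{-k})^{1/2}\le R^C\sum_{j=0}^k3^{k/4-(d-1)(k-j)/2-(d+2)j/2}\le R^C3^{-(d-3/2)k/2}.
\]
By (E1) and Morrey's Dirichlet growth theorem, $\|U^M_\lambda f\|_{C^{1/4}(\cu_{m-1})}\le R^C$. So, if (a) or (b) fails, the function in question exceeds $1/(2R)$ in absolute value on a ball of radius $R^{-C}$ about $x$. It remains to exclude this by integral bounds.

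\step3 We prove an exponential decay estimate of Agmon type, and deduce (b). Let $\Lambda^{-1}\le A,\varrho\le\Lambda$ in $\cu_m$, and let $B_r$ be a ball centered at $z$, with $R^{1/4}\lambda^{-1/2}\le r\le R$. Suppose that $\lambda\varrho w=\nabla\cdot A\nabla w$ and $|w|\le R$ in $B_r\cap\cu_m$, and that $w=0$ on $B_r\cap\partial\cu_m$. We claim that, for large $N$,
\begin{equation}\label{e.agmon}
\int_{B_{r/2}\cap\cu_m}(w^2+|\nabla w|^2)\le\exp(-R^{1/10}).
\end{equation}
Let $\gamma:=\sqrt\lambda/(4\Lambda)$ and $\chi:=(e^{\gamma(r-|\cdot-z|)}-1)_+$, so that $|\nabla\chi|^2\le2\gamma^2(\chi^2+1)$. Testing with $\chi^2w$ gives, with integrals over $B_r\cap\cu_m$,
\[
\frac1\Lambda\int\chi^2\Bigl(\lambda w^2+\frac12|\nabla w|^2\Bigr)\le2\Lambda\int|\nabla\chi|^2w^2\le\frac\lambda{4\Lambda}\int(\chi^2+1)w^2 .
\]
Hence $\int\chi^2(w^2+|\nabla w|^2)\le R^C$. On $B_{r/2}$ we have $\chi\ge\exp(R^{1/8}/8)-1$, and \eqref{e.agmon} follows. Taking $w=U^M_\lambda f$, $z=x$ and $r=R^{1/4}\lambda^{-1/2}$, and using Step~2, we obtain (b).

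\step4 We prove (a). Write $A:=A_{N,t}$ and $\varrho:=(1-t)\varrho_{N-1}+t\varrho_N$. Let $\psi$ be supported in $\cu_{m-1}$, with $|\psi|\le1$. Let $u_t,\phi_t\in H^1_0(\cu_m)$ solve
\[
\lambda\varrho u_t-\nabla\cdot A\nabla u_t=\lambda\varrho f,\qquad\lambda\varrho\phi_t-\nabla\cdot A\nabla\phi_t=\psi .
\]
The maximum principle gives $|u_t|\le1$ and $|\phi_t|\le\Lambda$, and both energies are at most $R^C$. Differentiate the first equation in $t$ and test it with $\phi_t$. By \eqref{e.path},
\begin{equation}\label{e.diff}
\frac d{dt}\int\psi u_t=\lambda\int_{\cu_m}(\varrho_N-\varrho_{N-1})(f-u_t)\phi_t-\int_{\cu_m}(g_{-N}-c_{N,t})\,A\nabla u_t\cdot\nabla\phi_t .
\end{equation}

The function $(f-u_t)\phi_t$ has $W^{1,1}$ norm at most $R^C$. Replace it by its averages on the cubes in (E4). By Poincar\'e's inequality, (E1) and (E4), the first term in \eqref{e.diff} is at most $R^C3^{-N/4}$ in absolute value.

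Split the second term over the unit cubes $Q$. If $Q^*\subseteq\cu_m$, then \eqref{e.repl} gives
\[
[A^{1/2}\nabla u_t]_Q^2+[A^{1/2}\nabla\phi_t]_Q^2\le R^C\sum_{P^*\subseteq Q^*}s(P)^{d+1}\le R^C .
\]
By \eqref{e.polar} and (E3), these cubes contribute at most $R^C3^{-\alpha N/2}$ after integration in $t$. The other cubes touch $\partial\cu_m$. For them, \eqref{e.agmon} applies to $\phi_t$ with $r=R/4$, so their contribution is smaller than any power of $3^{-N}$. Since $\psi$ was arbitrary and $\alpha\le\frac12$,
\[
\|u_1-u_0\|_{L^1(\cu_{m-1})}\le R^C3^{-\alpha N/2}.
\]
The functions $U^N_\lambda f-u_1$ and $U^{N-1}_\lambda f-u_0$ solve homogeneous equations in $\cu_m$, so \eqref{e.agmon} applies to them on balls of radius $R/4$ centered in $\cu_{m-1}$. Therefore
\[
\|U^N_\lambda f-U^{N-1}_\lambda f\|_{L^1(\cu_{m-1})}\le R^C3^{-\alpha N/2}.
\]
If (a) failed, Step~2 would bound this norm below by $R^{-C}$. That is impossible for large $N$ if $\beta$ is small in terms of $\alpha$ and $d$.
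\end{proof}

\subsection{Convergence of the path laws}
We use two classical results.
\begin{itemize}
\item The Trotter--Kato theorem \cite[Chapter~3, Theorem~4.4]{Pazy}. Suppose that the resolvents of a sequence of strongly continuous contraction semigroups converge strongly, at some $\lambda>0$, to an operator with dense range. Then this operator is the resolvent of such a semigroup, and the semigroups converge strongly to it.
\item The convergence theorem for Feller processes \cite[Chapter~4, Theorems~2.5 and~2.7]{EK}. If conservative Feller semigroups on $C_0(\R^d)$ converge strongly to another one, and the initial laws converge, then the processes converge in law in the Skorokhod space. The limit is strong Markov.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t.A}(i)]
Fix an environment for which Proposition~\ref{p.res} holds. Let $f$ be compactly supported and $1$-Lipschitz, with $|f|\le1$. Summing (a) shows that $U_\lambda f:=\lim_MU^M_\lambda f$ exists locally uniformly for every $\lambda\ge1$. For large $N$, with $m$ and $R$ as in the proposition,
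\begin{equation}\label{e.tail}
\sup_{M\ge N}|U^M_\lambda f(x)-U^N_\lambda f(x)|\le C/R\qquad\text{for }x\in\cu_{m-2},\ \lambda\in[1,R].
\end{equation}

If $x\in\cu_{m-2}\setminus\cu_{m-3}$ and $N$ is large, then $f$ vanishes within distance $R^{1/4}$ of $x$. By (b) and \eqref{e.tail}, $\sup_M|U^M_\lambda f(x)|\le C/R$. These annuli cover a neighborhood of infinity. Hence the operators $U^M_\lambda$ preserve $C_0(\R^d)$ and converge strongly on it.

By (b), the probability measure $U^N_\lambda(x,\cdot)$ has mass at least $1-1/R$ within distance $R^{1/4}\lambda^{-1/2}$ of $x$. Combine this with \eqref{e.tail}. For $\lambda=1$, it shows that $U_1(x,\cdot)$ has total mass one for every $x$. For $\lambda=R$, it shows that $U_Rf\to f$ pointwise and boundedly, hence weakly in $C_0$. By the resolvent identity the operators $U_\lambda$ have a common range, which is therefore dense.

For each fixed $N$, continuity of paths gives dense range in the same way. So the transition semigroup $P^N_t$ is Feller, by the Hille--Yosida theorem and uniqueness of Laplace transforms. By the Trotter--Kato theorem, $P^N_t$ converges strongly to a Feller semigroup $P_t$. It is conservative because $U_1(x,\R^d)=1$. Let $(\mathbf P_x)$ be the corresponding laws.

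The second result above gives $\mathbf P^N_{x_N}\to\mathbf P_x$ and $\mathbf P_{x_N}\to\mathbf P_x$ whenever $x_N\to x$. Continuous paths form a closed subset of the Skorokhod space, on which the topology is that of locally uniform convergence. So $\mathbf P_x$ is carried by continuous paths, depends continuously on $x$, and is the limit of $\mathbf P^N_x$ uniformly on compact sets. It is measurable as an almost sure limit. Bounded convergence gives the annealed statement.
\end{proof}

\section{The limiting process and measure}\label{s.lim}

It remains to prove parts (ii)--(iv). Part (ii) uses standard arguments for multiplicative chaos \cite{KP,Kahane}. The other two parts follow from one heat kernel bound.

\begin{proof}[Proof of Theorem~\ref{t.A}(ii)]
Lemma~\ref{l.mass} gives the convergence and the statement on hyperplanes. For $f,\varphi\in C_c(\R^d)$, the identity $\int\varphi P^N_tf\,d\mu_N=\int fP^N_t\varphi\,d\mu_N$ passes to the limit, since the semigroups converge uniformly. Thus $\mu$ is reversible, and it is invariant because $Z$ is conservative.

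The measure $\mu^0:=e^{-H}\mu$ is a limit of stationary measures. For a triadic cube $P$, its mass $\mu^0(P)$ is the limit of a uniformly integrable martingale of mean $|P|$. The event $\{\mu^0(P)=0\}$ is unaffected by changing finitely many fields. By the zero--one law it has probability zero, so $\mu$ has full support.

Conditioning on $g_0,\dots,g_{-k}$ and using Jensen's inequality and scaling, we get, for every $x$,
\[
\E\Bigl[\bigl(3^{dk}\mu^0(x+\cu_{-k})\bigr)^{1/2}\Bigr]\le\prod_{j=0}^k\E\Bigl[\sup_{\cu_{-j}}e^{(g_0-\tau^2)/2}\Bigr].
\]
As $j\to\infty$ the factors tend to $\E e^{(g_0(0)-\tau^2)/2}$, which is less than one because $g_0(0)$ is not constant. So the product tends to zero. By Lebesgue's differentiation theorem and Fatou's lemma, the absolutely continuous part of $\mu^0$ vanishes almost surely. A singular measure with mean $dx$ cannot be deterministic.
\end{proof}

Let $T_m$ be the exit time of $Z$ from $\cu_m$.

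\begin{lemma}\label{l.heat}
At weak disorder, for each $m\ge0$ there are random variables $S_{N,m}$, bounded in $L^2(\P)$ uniformly in $N$, such that, for all $x\in\cu_m$ and $t>0$,
\begin{equation}\label{e.heat}
\mathbf P^N_x[Z_t\in dy,\ t<T_m]\le(S_{N,m}/t)^d\,\mu_N(dy),\qquad\mathbf E^N_xT_m\le2S_{N,m}\,\mu_N(\cu_m)^{1/d}.
\end{equation}
\end{lemma}

\begin{proof}
Constants may depend on $m$. Extend $u\in H^1_0(\cu_m)$ by zero to $V:=\cu_{m+1}$, and let $\Theta:=\Theta(V;A_N)$. Since $e^{-H}A_N$ is a rescaled copy of $\hat b_N$, Proposition~\ref{p.ind} and \eqref{e.sens} bound $\|\Theta\|_p$ uniformly in $N$. By \eqref{e.avg} and \eqref{e.poinc}, the functions $u_j:=(\Pi_j-\Pi_{j-1})u$ satisfy
\[
\|u_j\|_{L^2(V)}\le C3^{-7j/8}(1+\Theta)^{1/2}\,\Gamma(u;V)^{1/2}.
\]
For $j=0$ we used that $u$ vanishes on half of $V$. Let $q:=2d/(d-1)$. The function $u_j$ is constant on cubes of side $3^{m+1-j}$, and the $\ell^q$ norm of its values is at most their $\ell^2$ norm. By Lemma~\ref{l.mass},
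\[
\|u_j\|_{L^q(\mu_N)}\le C\bigl(\mathcal M_{m+1}3^{-(d-1/2)j}\bigr)^{1/q}3^{dj/2}\|u_j\|_{L^2(V)}\le C\mathcal M_{m+1}^{1/q}3^{3j/4}\|u_j\|_{L^2(V)} .
\]
Summing over $j$ gives $\|u\|^2_{L^q(\mu_N)}\le S\,\Gamma(u;V)$ with $S:=C\mathcal M_{m+1}^{2/q}(1+\Theta)$.

By Varopoulos's theorem \cite[Theorem~2.4.2]{Davies}, a Sobolev inequality with exponent $2\nu/(\nu-2)$, $\nu>2$, and constant $S$ for a Dirichlet form bounds its semigroup from $L^1$ to $L^\infty$ by $(C_\nu S/t)^{\nu/2}$. We apply it to the killed diffusion, with $\nu=2d$. The bound holds at every starting point, by interior parabolic regularity. This is the first estimate. The second follows by integrating $\mathbf P^N_x[t<T_m]\le\min\{1,(S_{N,m}/t)^d\mu_N(\cu_m)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.A}(iii) and (iv)]
By Fatou's lemma, $S_m:=\liminf_NS_{N,m}$ is almost surely finite for every $m$. For $0\le f\in C_c(\R^d)$, the functional $f(Z_t)\mathbf 1_{\{t<T_m\}}$ is lower semicontinuous on path space. Hence \eqref{e.heat} passes to the limit: almost surely, for all $m$, $x\in\cu_m$ and $t>0$,
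\[
\mathbf P_x[Z_t\in dy,\ t<T_m]\le(S_m/t)^d\,\mu(dy).
\]
Integrating in $t$ as before bounds the mean exit times. Letting $m\to\infty$ shows that the law of $Z_t$ is absolutely continuous with respect to $\mu$. A Gaussian law either has a Lebesgue density or is carried by a hyperplane, and (ii) excludes both. This proves (iv).

By stationarity of the drift, it suffices to estimate $\sigma_r$ for $x=0$. For $N\ge k$, the annealed laws at indices $N$ and $N-k$ are rescalings of the same process \eqref{e.sde}. Thus, by Theorem~\ref{t.B}, Lemma~\ref{l.mass} and \eqref{e.heat},
\[
\E[\mathbf E^N_0\sigma_{3^{-k}}]=3^{-2k}\,\frac{\bar a_N}{\bar a_{N-k}}\,\E[\mathbf E^{N-k}_0T_0]\le C3^{-(2+\eta)k},
\]
where $C$ depends on $d$ and the law of $g_0$. Exit times from open cubes are lower semicontinuous, so this bound holds for the limit. Monotonicity in $r$ gives $\E[\mathbf E_x\sigma_r]\le Cr^{2+\eta}$ for all $r\le1$.

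In particular, for each $x$, the sum $\sum_{k\ge1}k^{-2}3^{(2+\eta)k}\sigma_{3^{-k}}$ is finite $\mathbf P_x$-almost surely, in almost every environment. At the time $t=\sigma_{3^{-k}}>0$ we have $|Z_t-Z_0|\ge3^{-k}/2$. Along these times, $t^{-\gamma}|Z_t-Z_0|\to\infty$ for every $\gamma>1/(2+\eta)$. Since $\eta>0$, we may take $\gamma<\frac12$, and then this event is null for every Brownian law and for every mixture of such laws. The value of $\eta$ in dimension two is given by Theorem~\ref{t.B}.
\end{proof}

\end{document}
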